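\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{itemsep=0pt,parsep=0pt}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\Lbar}{\overline{\Lambda}}
\newcommand{\um}{\underline{m}}
\newcommand{\eqdef}{\overset{\mathrm{def}}{=}}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Fr}{Fr}
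\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\title{The Gelfand--Kirillov dimension of the mod $p$ cohomology of Shimura curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F$ be a totally real field, $v$ an unramified place of $F$ above a prime $p\geq5$, and $\rbar$ an absolutely irreducible two-dimensional mod $p$ Galois representation of $F$. We give a short proof that a nonzero representation of $\GL_2(F_v)$ cut out by $\rbar$ in the mod $p$ cohomology of a tower of Shimura curves has Gelfand--Kirillov dimension $[F_v:\Qp]$. This contains the dimension formula of Breuil--Herzig--Hu--Morra--Schraen and Y.~Wang. We follow the approach of Sorgdrager and Zhao through Casimir operators, and reduce its two main steps to the Artin--Rees lemma and to one commutator congruence.
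\end{abstract}

\tableofcontents

\section{Introduction}

For a $p$-adic field $K\neq\Qp$, the main candidates for a mod $p$ Langlands correspondence for $\GL_2(K)$ are Hecke eigenspaces in the cohomology of Shimura curves. This article is about their size.

Take a totally real field $F$, a place $v\mid p$ of $F$, and a quaternion algebra $D$ over $F$ which splits at $v$ and at exactly one real place. Put $f\eqdef[F_v:\Qp]$ and $G_F\eqdef\Gal(\overline F/F)$, and write $X_V$ for the smooth projective Shimura curve of level $V$ attached to $D$. Given a compact open subgroup $V^v\subseteq(D\otimes_F\mathbb{A}_F^{\infty,v})^\times$, a large enough finite field $\FF$ of characteristic $p$ and a continuous absolutely irreducible $\rbar:G_F\to\GL_2(\FF)$, we form the admissible smooth $\GL_2(F_v)$-representation
\begin{equation}\label{Eq pi}
\pi\eqdef\varinjlim_{V_v}\Hom_{G_F}\big(\rbar,H^1_{\text{\'et}}(X_{V^vV_v}\times_F\overline F,\FF)\big).
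\end{equation}
Here $V_v$ ranges over the compact open subgroups of $\GL_2(F_v)$. Let $K_n\eqdef1+p^nM_2(\cO_{F_v})$ for $n\geq1$. If $\pi\neq0$, its \textbf{Gelfand--Kirillov dimension} $\dim_{\GL_2(F_v)}(\pi)$ is the integer $d$ for which $p^{-nd}\dim_\FF\pi^{K_n}$ stays between two positive constants (see \cite[\S1.2]{BHHMS}).

\begin{theorem}[Theorem \ref{Global Thm}]\label{Intro Thm}
Suppose that $p\geq5$, that $F_v/\Qp$ is unramified and that $\pi\neq0$. Then $\dim_{\GL_2(F_v)}(\pi)=f$.
\end{theorem}

Theorem \ref{Intro Thm} contains the main theorem \cite[Thm.~1.1]{Wang} of Y.~Wang, whose genericity assumption forces $p>23$. We do not need the Taylor--Wiles hypothesis, the genericity assumptions, the smoothness of local deformation rings or the conditions on $V^v$ that are imposed there.

There are two earlier approaches. The proof in \cite{Wang}, which extends \cite{BHHMS} and \cite{HW}, computes potentially crystalline deformation rings and analyses patched modules; its lower bound goes back to Gee--Newton \cite{GN}. The second approach is recent. It also covers ramified $F_v$ and already removes the hypotheses just listed, so we claim novelty only for the proof of Theorem \ref{Intro Thm}. It has three steps.
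\begin{enumerate}
\item Dospinescu--Pa\v{s}k\=unas--Schraen \cite{DPS} use the density of algebraic vectors to express the action of the Casimir operators on completed cohomology through Sen polynomials.
\item Sorgdrager \cite{Sor} shows that, for a filtration of Iwahori type, Casimir operators give relations in the graded module of the reduction of a Banach representation. He compares graded modules over distribution algebras of varying radii and proves a torsion-freeness theorem for them. The mod $p$ Hecke eigenspaces, which are not a priori such reductions, are treated in his thesis \cite[proof of Thm.~5.3.1]{SorThesis}. (We quote this from \cite{DLLM}. We have not seen the thesis, so our comparison of methods is with \cite{Sor}.)
\item Zhao \cite{Zhao} deduces that $\pi^\vee$ is finite and faithful over the Iwasawa algebra of a ramified torus. For faithfulness he applies the theory of Frobenius pairs and the control theorem of Ardakov--Wei--Zhang \cite{AWZ} to localized annihilators, and treats two remaining subspaces of the support with unipotent subgroups.
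\end{enumerate}

We keep this outline. The relations that we obtain are those of \cite{BHHMS} and \cite{Sor}, the torus is Zhao's, and the idea of differentiating an annihilator by conjugation comes from \cite{AWZ}. The simplification lies in the following two arguments.

For the upper bound, we expand a Casimir operator as $\sum_kp^{-k}C_k$ with $C_k$ in the Iwasawa algebra. The gaps between the degrees of the $C_k$ tend to infinity, whereas by the Artin--Rees lemma a division by $p$ costs a bounded number of degrees. So each $C_k$ with $k$ large gives a relation mod $p$ on its own. The same lemma disposes of the denominators of the Sen polynomial. This gives Proposition \ref{Upper Prop} directly for the mod $p$ eigenspace, with a single filtration on the Iwasawa algebra and no modules over distribution algebras.

For the lower bound, one congruence shows that a suitable annihilator is stable under derivations, and hence is zero (Proposition \ref{Lower Prop}). No localization, control theorem or case distinction is needed. Both arguments use that $F_v$ is unramified, as it is in \cite{Wang}.

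We use no theorem from the works discussed so far. Our local inputs are the descriptions of Iwasawa algebras and of distributions by Lazard and Amice. Our global inputs are the classical facts (A)--(D) stated in \S\ref{Sec Global}.

\subsection*{Organization of the article}

In \S\ref{Sec Pre} we set up the Iwasawa algebra and prove the form of the Artin--Rees lemma that we need. In \S\ref{Sec Cas} we expand the Casimir operators. The two bounds are proved in \S\ref{Sec Upper} and \S\ref{Sec Lower} for an abstract module, and in \S\ref{Sec Global} we check that completed homology is such a module.

\subsection*{Notation}

Throughout, $p\geq5$ and $K/\Qp$ is unramified of degree $f$. Let $Z_1\eqdef1+p\OK$, viewed in the center of $\GL_2(K)$. We put $\cO\eqdef W(\FF)$ and $E\eqdef\cO[1/p]$. Enlarging $\FF$, we assume that $K$ embeds in $E$, and we number the embeddings $\sigma_j:\OK\to\cO$ by $j\in\ZZ/f\ZZ$ so that $\sigma_{j+1}(\mu)\equiv\sigma_j(\mu)^p\bmod p$. We fix a $\Zp$-basis $\mu_1,\dots,\mu_f$ of $\OK$. Its trace-dual basis $\mu_1^*,\dots,\mu_f^*$ lies in $\OK$, and
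\begin{equation}\label{Eq dual}
\sum_j\sigma_j(\mu_i^*)\sigma_j(\mu_{i'})=\delta_{ii'},\qquad\sum_i\sigma_j(\mu_i^*)\sigma_{j'}(\mu_i)=\delta_{jj'}.
\end{equation}
Modules are left modules and filtrations are decreasing. The \textbf{degree} $\deg x$ of an element of a filtered module is the supremum of the $n$ with $x\in\Fil^n$. A sequence $(x_k)_{k\geq0}$ is called \textbf{rapid} if $(\deg x_k)/k\to\infty$.

\section{Preliminaries}\label{Sec Pre}

In this section, we describe the filtered Iwasawa algebra of the pro-$p$ Iwahori subgroup of $\SL_2(K)$, and we bound the cost of dividing by $p$ in a filtered module.

Let $\fP\eqdef\smat{p\OK&\OK\\p\OK&p\OK}$, so that $\fP^{n+2}=p\fP^n$. We put
\[
I_1\eqdef1+\fP,\qquad G\eqdef I_1\cap\SL_2(K),\qquad G(n)\eqdef G\cap(1+\fP^n)\quad(n\geq1).
\]
Then $I_1=G\times Z_1$. Since $p\geq5$, the exponential maps the trace zero part of $\fP^n$ bijectively onto $G(n)$, with $\exp(Y)\equiv1+Y\bmod\fP^{n+1}$. The function equal to $n/2$ on $G(n)\setminus G(n+1)$ is a $p$-valuation; in particular $G$ is torsion-free. Define
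\[
Y_1\eqdef\pmat{0&1\\p&0},\qquad Y_2\eqdef\pmat{0&1\\-p&0},\qquad Y_3\eqdef\pmat{p&0\\0&-p},
\]
and $\Gamma_\nu\eqdef\exp(\OK Y_\nu)\cong\Zp^f$ for $\nu\in\{1,2,3\}$. The elements $g_{\nu,i}\eqdef\exp(\mu_iY_\nu)$ give $\FF_p$-bases of $G(1)/G(2)$ (for $\nu=1,2$) and of $G(2)/G(3)$ (for $\nu=3$). Hence, taken in any order, they form an ordered basis of $G$. We order them lexicographically. For $m\geq0$ we have
\begin{equation}\label{Eq G(n)}
G(2m+1)=\Gamma_1^{p^m}\Gamma_2^{p^m}\Gamma_3^{p^m},\qquad G(2m+2)=\Gamma_1^{p^{m+1}}\Gamma_2^{p^{m+1}}\Gamma_3^{p^m}.
\end{equation}

Let $\Lambda\eqdef\cO[\![G]\!]$ and $b_{\nu,i}\eqdef g_{\nu,i}-1$. Give $b_{1,i}$ and $b_{2,i}$ weight $1$ and $b_{3,i}$ weight $2$. By Lazard's theorem (\cite[III.2.3]{Laz}, \cite[\S28]{Sch}), each element of $\Lambda$ is uniquely a series $\sum_\alpha c_\alpha b^\alpha$ in the ordered monomials with $c_\alpha\in\cO$, and
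\[
\deg\Big(\sum_\alpha c_\alpha b^\alpha\Big)\eqdef\min_\alpha\big(2v_p(c_\alpha)+\operatorname{weight}(b^\alpha)\big)
\]
defines a complete ring filtration $(\Fil^n\Lambda)_{n\in\ZZ}$ by open two-sided ideals whose graded ring is Noetherian. Therefore the local ring $\Lambda$ and the Rees ring $\bigoplus_n\Fil^n\Lambda$ are Noetherian (\cite[Ch.~II, \S2.2]{LvO}). For a $\Lambda$-module $P$ we put $\Fil^nP\eqdef(\Fil^n\Lambda)P$. If $P$ is finitely generated, this filtration is complete and separated, and each $P/\Fil^nP$ is finite.

Let $\Lbar\eqdef\Lambda/p=\FF[\![G]\!]$ and
\[
y_{\nu,j}\eqdef\sum_i\sigma_j(\mu_i^*)\,b_{\nu,i}\in\Lbar.
\]
We use the same letter for the leading term of $y_{\nu,j}$ in $\gr\Lbar$. The commutative ring $\FF[\![\Gamma_\nu]\!]$ is the power series ring in the $y_{\nu,j}$; let $\fa_\nu$ be its maximal ideal. For $\mu\in\OK$ and $m\geq0$ we have
\begin{equation}\label{Eq exp}
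\exp(p^m\mu Y_\nu)-1\equiv\sum_j\sigma_{j+m}(\mu)\,y_{\nu,j}^{p^m}\pmod{\fa_\nu^{2p^m}}.
\end{equation}
Indeed, for $m=0$ both sides are $\Zp$-linear in $\mu$ modulo $\fa_\nu^2$ and agree at the $\mu_i$ by (\ref{Eq dual}). The general case follows by taking $p^m$-th powers. Together with (\ref{Eq G(n)}), this gives
\begin{equation}\label{Eq depth}
g-1\in\Fil^{p^m}\Lbar\ \text{ for }g\in G(2m+1),\qquad g-1\in\Fil^{2p^m}\Lbar\ \text{ for }g\in G(2m+2).
\end{equation}

We will use the Artin--Rees lemma in the following form.

\begin{lemma}\label{Pre Lem AR}
Let $B$ be a ring with a ring filtration $(J_n)_{n\in\ZZ}$ such that $J_0=B$ and $\bigoplus_nJ_n$ is left Noetherian. Let $P$ be a finitely generated $B$-module without $p$-torsion. There is an integer $a\geq1$ such that, inside $P[1/p]$,
\[
P\cap\sum_{i\geq0}p^{-i}J_{n+ai}P=J_nP\qquad\text{for all }n\geq0.
\]
\end{lemma}

\begin{proof}
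The module $\bigoplus_nJ_nP$ is finitely generated over $\bigoplus_nJ_n$. So its submodule $\bigoplus_n(pP\cap J_nP)$ is generated in degrees $\leq a$ for some $a\geq1$, and $pP\cap J_{n+a}P\subseteq pJ_nP$ for all $n$. Suppose that $x=\sum_{i=0}^lp^{-i}x_i$ lies in $P$, with $x_i\in J_{n+ai}P$ and $l\geq1$. Then $x_l\in pP$, so $p^{-1}x_l$ lies in $J_{n+a(l-1)}P$ and can be absorbed into $x_{l-1}$. By induction on $l$ we get $x\in J_nP$.
\end{proof}

\section{Casimir operators}\label{Sec Cas}

In this section, we expand the Casimir operators in powers of $1/p$, and we show that identities between such expansions can be tested on algebraic representations.

For $\um=(m_j)_j\in\ZZ_{\geq0}^f$ let
\[
L^0_{\um}\eqdef\bigotimes_j\Sym^{2m_j}\cO^2,\qquad L_{\um}\eqdef L^0_{\um}[1/p],
\]
where $G$ acts on the $j$-th factor through $\sigma_j$. These are $\Lambda$-modules, and $L_{\um}$ is an absolutely irreducible representation of $G$. Define
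\[
d_{2n}\eqdef2p^n,\qquad d_{2n+1}\eqdef4p^n\qquad(n\geq0).
\]
Note that $d_{k+1}-d_k\to\infty$.

\begin{lemma}\label{Cas Lem expansion}
For each $j$ there are elements $C_{j,k}\in\Fil^{d_k}\Lambda$ $(k\geq0)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For each $\um$, the series $\sum_kp^{-k}C_{j,k}$ converges in $\End_E(L_{\um})$ to the scalar $p\big((2m_j+1)^2-1\big)$.
\item If $f\mid n$, then the image of $C_{j,2n}$ in $\gr^{d_{2n}}\Lbar$ is $y_{1,j}^{2p^n}-y_{2,j}^{2p^n}$, and the image of $C_{j,2n+1}$ in $\gr^{d_{2n+1}}\Lbar$ is $y_{3,j}^{2p^n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $j$. We sort the terms of the logarithm by their denominators, and put
\[
\ell_{\nu,r}\eqdef\sum_i\sigma_j(\mu_i^*)\sum_{h\geq1,\ v_p(h)=r}(-1)^{h-1}\frac{p^r}{h}\,b_{\nu,i}^h\in\Lambda\qquad(r\geq0).
\]
In $\End_E(L_{\um})$ we have $\sum_rp^{-r}\ell_{\nu,r}=\sum_i\sigma_j(\mu_i^*)\log g_{\nu,i}$. By (\ref{Eq dual}) this is the action of $Y_\nu\in\mathfrak{sl}_2(E)$ on the $j$-th factor. If $\mathsf e,\mathsf f,\mathsf h$ is the usual basis of $\mathfrak{sl}_2(E)$, then in the enveloping algebra
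\[
Y_1^2-Y_2^2+p^{-1}Y_3^2=p(2\mathsf{ef}+2\mathsf{fe}+\mathsf h^2),
\]
which acts on $\Sym^{2m}E^2$ by $p((2m+1)^2-1)$. So (i) holds for
\[
C_{j,k}\eqdef\sum_{r+s=k}(\ell_{1,r}\ell_{1,s}-\ell_{2,r}\ell_{2,s})+\sum_{r+s=k-1}\ell_{3,r}\ell_{3,s}.
\]

The element $\ell_{\nu,r}$ has degree $p^r$ if $\nu\in\{1,2\}$, and degree $2p^r$ if $\nu=3$. Its leading term is $\sum_i\sigma_j(\mu_i^*)b_{\nu,i}^{p^r}$, which reduces to $y_{\nu,j}^{p^r}$ when $f\mid r$. For $k=2n$, the term $r=s=n$ of the first sum has degree $\geq2p^n$, and all other terms have degree $>2p^n$. For $k=2n+1$, the term $r=s=n$ of the second sum has degree $\geq4p^n$. All other terms have degree $>4p^n$, since those of the first sum have degree $\geq(p+1)p^n$ and $p\geq5$. This proves that $C_{j,k}\in\Fil^{d_k}\Lambda$, as well as (ii).
\end{proof}

\begin{lemma}\label{Cas Lem density}
Let $(x_k)_k$ be a rapid sequence in a finite free $\Lambda$-module $M$. Suppose that $\sum_kp^{-k}\phi(x_k)=0$ for all $\um$ and all $\phi\in\Hom_\Lambda(M,L_{\um})$. Then the sequence $s_l\eqdef\sum_{k\leq l}p^{l-k}x_k$ is rapid.
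\end{lemma}

\begin{proof}
We may assume that $M=\Lambda$. Recall Amice's theorem (\cite{Ami}, see also \cite[\S4]{ST}): evaluation on the binomial polynomials $\binom z\alpha$ identifies the locally analytic $E$-valued distributions on $\Zp^{3f}$ with the families $(c_\alpha)$ such that $v_p(c_\alpha)+\varepsilon|\alpha|\to\infty$ for all $\varepsilon>0$. The topology is given by the valuations $\min_\alpha(v_p(c_\alpha)+\varepsilon|\alpha|)$. In particular, a distribution which kills all polynomials is zero. In the chart of $G$ given by the ordered basis, $\sum c_\alpha b^\alpha\in\Lambda$ corresponds to $(c_\alpha)$.

Write $x_k=\sum_\alpha x_{k,\alpha}b^\alpha$. For $0<\varepsilon\leq1$ we have
\[
v_p(p^{-k}x_{k,\alpha})+\varepsilon|\alpha|\geq\tfrac\varepsilon2\deg x_k-k,
\]
and the right-hand side tends to infinity. So $\sum_kp^{-k}x_k$ converges to a distribution $\delta$ on $G$, and by assumption $\delta$ kills the matrix coefficients of all the $L_{\um}$. By the Clebsch--Gordan formula, these span an $E$-algebra of functions of $\smat{a&b\\c&d}\in G$. It contains $\sigma_j(a^2)$, $\sigma_j(ab)$ and $\sigma_j(ac)$ for all $j$. Hence it contains every polynomial in the coordinates of the global chart
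\[
G\xrightarrow{\ \sim\ }\OK^3\cong\Zp^{3f},\qquad\smat{a&b\\c&d}\mapsto\big((a^2-1)/p,\ ab,\ ac/p\big).
\]
Amice's theorem in this chart gives $\delta=0$. Thus $s_l=-\sum_{k>l}p^{l-k}x_k$, coefficient by coefficient, and $\deg s_l\geq\inf_{k>l}(\deg x_k-2k)$. The lemma follows.
\end{proof}

\section{The upper bound}\label{Sec Upper}

In this section, we show that Casimir operators impose relations on the special fibre of a family of representations, and we deduce that this fibre is finite over $\FF[\![\Gamma_1]\!]$.

Here and in \S\ref{Sec Lower} we fix a nonzero finite free $\Lambda$-module $M$, a commutative Noetherian local $\cO$-algebra $(R,\fm)$ with $p\in\fm$, and an $\cO$-algebra map $R\to\End_\Lambda(M)$. We filter $R$ by the powers of $\fm$ and assume the following.
\begin{itemize}
\item[(H)] For each $j$ there is a rapid sequence $(c_{j,k})_k$ in $R$ such that
\[
\sum_kp^{-k}\phi(c_{j,k}x)=p\big((2m_j+1)^2-1\big)\phi(x)
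\]
for all $\um$, all $\phi\in\Hom_\Lambda(M,L_{\um})$ and all $x\in M$.
\end{itemize}
We study the $\Lbar$-module $N\eqdef M/\fm M$. No flatness of $M$ over $R$ is assumed.

\begin{proposition}\label{Upper Prop}
For all large enough $k$ we have $C_{j,k}\Fil^eN\subseteq\Fil^{e+d_k+1}N$ for all $j$ and all $e\geq0$.
\end{proposition}

\begin{proof}
We fix $j$ and drop it from the notation.

First we enlarge $M$ so as to absorb the denominators in (H). Let the central variables of $B=\Lambda[t_1,\dots,t_s]$ act on $M$ through generators of $\fm$, and let $J_n=(t_1,\dots,t_s)^n$. The Rees ring is a quotient of a polynomial ring over $\Lambda$, hence Noetherian. Lemma \ref{Pre Lem AR} with $n=1$ gives $a\geq1$ such that $M\cap\sum_{i\geq0}p^{-i}\fm^{1+ai}M=\fm M$. Define
\[
M'\eqdef M+\sum_{i\geq1}p^{-i}\fm^{(a+1)i}M\subseteq M[1/p].
\]
The second summand meets $M$ inside $\fm M$. Sending it to zero, we extend the projection $M\to N$ to a $\Lambda$-linear map $\pr:M'\to N$.

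Next, $M'$ is finitely generated over a polynomial ring $B'=\Lambda[u_1,\dots,u_r]$, whose variables act as $p^{-1}$ times generators of $\fm^{a+1}$. The Rees ring of the filtration $(\Fil^n\Lambda)[u_1,\dots,u_r]$ of $B'$ is a polynomial ring over that of $\Lambda$. So Lemma \ref{Pre Lem AR} gives $a'\geq1$ such that
\begin{equation}\label{Eq AR2}
M'\cap\sum_{i\geq0}p^{-i}\Fil^{n+a'i}M'=\Fil^nM'\qquad\text{for all }n\geq0.
\end{equation}

Now let $k\geq1$ be so large that
\begin{equation}\label{Eq large}
c_i\in\fm^{(a+1)i}\quad\text{and}\quad d_{i+1}-d_i\geq a'+1\qquad\text{for all }i\geq k.
\end{equation}
Let $x\in\Fil^eM$ and $n\eqdef e+d_k+1$. Some power $\fm^h$ kills the finite $R$-module $M/\Fil^1M$. Since $R$ commutes with $\Lambda$, we get $\fm^{hi}M\subseteq\Fil^iM$ for all $i$. Hence the sequence $((C_i-c_i)x)_i$ is rapid. By (H) and Lemma \ref{Cas Lem expansion}(i), it satisfies the assumption of Lemma \ref{Cas Lem density}. We can therefore choose $l>k$ such that
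\[
s_l=\sum_{i\leq l}p^{l-i}(C_i-c_i)x\in\Fil^{n+a'(l-k)}M.
\]
Dividing by $p^{l-k}$ and rearranging, we obtain an equality in $M[1/p]$:
\[
\sum_{i\leq k}p^{k-i}C_ix-\sum_{i\leq l}p^{k-i}c_ix\ =\ p^{-(l-k)}s_l-\sum_{k<i\leq l}p^{-(i-k)}C_ix.
\]
The left-hand side lies in $C_kx+pM'$, by the first condition in (\ref{Eq large}). By the second condition, $C_ix\in\Fil^{n+a'(i-k)}M$ for $i>k$, so the right-hand side lies in the sum appearing in (\ref{Eq AR2}). Hence $C_kx\in pM'+\Fil^nM'$. Applying $\pr$ gives $C_k\pr(x)\in\Fil^nN$.
\end{proof}

From now on we write $A\eqdef\FF[\![\Gamma_1]\!]$ and $\fa\eqdef\fa_1$.

\begin{corollary}\label{Upper Cor}
\begin{enumerate}[label=(\roman*)]
\item For each $\nu\in\{1,2\}$, the module $\gr N$ is finitely generated over the polynomial ring $\FF[y_{\nu,j}:j\in\ZZ/f\ZZ]$.
\item The $A$-module $N$ is finitely generated, and there is $e_1\geq0$ such that $\Fil^{n+e_1}N\subseteq\fa^nN$ for all $n\geq0$.
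\end{enumerate}
\end{corollary}

\begin{proof}
Let $Q\eqdef2p^n$, with $n$ a large multiple of $f$. By Proposition \ref{Upper Prop} and Lemma \ref{Cas Lem expansion}(ii), we have $y_{3,j}^Q=0$ and $y_{1,j}^Q=y_{2,j}^Q$ as operators on $\gr N$. In multi-index notation, $\gr N$ is spanned by the elements $y_1^\alpha y_2^\beta y_3^\gamma x$ with $x\in\gr^0N$, and the variables inside each of the three blocks commute. Such an element vanishes if some $\gamma_j\geq Q$. If some $\beta_j\geq Q$, we move $y_{2,j}^Q$ to the front of its block and replace it by $y_{1,j}^Q$. So the elements with all $\beta_j,\gamma_j<Q$ already span $\gr N$. This proves (i) for $\nu=1$. For $\nu=2$, exchange $\Gamma_1$ and $\Gamma_2$ in the ordered basis.

For (ii), choose $x_1,\dots,x_r\in N$ whose leading terms generate $\gr N$ over $\gr A=\FF[y_{1,j}:j]$, and let $e_1$ bound their degrees. Since $A$ is complete and $N$ is separated, successive approximation writes each element of $\Fil^nN$ as $\sum z_ix_i$ with $z_i\in\fa^{\max(0,n-e_1)}$.
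\end{proof}

\section{The lower bound}\label{Sec Lower}

In this section, we show that $A$ acts faithfully on $N$, and we read off the growth of the coinvariants of $N$. The assumptions are those of \S\ref{Sec Upper}.

\begin{lemma}\label{Lower Lem infinite}
The $\FF$-vector space $N$ is infinite-dimensional.
\end{lemma}

\begin{proof}
Fix $\um$. The local ring $R$ acts on the nonzero finite free $\cO$-module $\Hom_\Lambda(M,L^0_{\um})$. So over the ring of integers $\cO'$ of some finite extension of $E$ there is an eigenvector, that is, a nonzero $\Lambda$-linear map $\phi:M\to L^0_{\um}\otimes_\cO\cO'$ on which $R$ acts through a local homomorphism $R\to\cO'$. As $L_{\um}$ is absolutely irreducible, the $\cO'$-span of $\phi(M)$ is free of rank $\dim_EL_{\um}$. Its reduction modulo the maximal ideal of $\cO'$ is spanned by a quotient of $N$. Hence $\dim_\FF N\geq\dim_EL_{\um}$ for every $\um$.
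\end{proof}

The next statement is a case of \cite[Thm.~1.1]{Zhao}. We give a direct proof.

\begin{proposition}\label{Lower Prop}
The $A$-module $N$ is faithful.
\end{proposition}

\begin{proof}
By Corollary \ref{Upper Cor}(i), the elements of $\gr N$ which are killed by a power of every $y_{2,j}$ form a finite-dimensional graded subspace. Choose $e_2$ such that it vanishes in degrees $\geq e_2$. The $G$-stable subspace $N'\eqdef\Fil^{e_2}N$ is nonzero by Lemma \ref{Lower Lem infinite}, so $J\eqdef\Ann_A(N')$ is contained in $\fa$. We prove that $J=0$.

Fix $s\geq0$ and let $A_s\eqdef\FF[\![\Gamma_1^{p^s}]\!]$. We have
\begin{equation}\label{Eq eigenspaces}
A_s=\bigoplus_{\mu\in\OK/p}\exp(p^s\mu Y_1)A_{s+1}.
\end{equation}
For $l\in\ZZ/f\ZZ$, let $\partial_l$ be the operator on $A_s$ which multiplies the summand indexed by $\mu$ by $\sigma_l(\mu)$.

\paragraph{\textit{Claim.}} Each $\partial_l$ preserves $J\cap A_s$.

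\medskip
Let $m>s$, $\lambda\in\OK$ and $\gamma\eqdef\exp(p^{m-s-1}\lambda Y_3)\in G(2m-2s)$. Since $[Y_3,Y_1]=2pY_2$, for $t=\exp(p^s\mu Y_1)\in G(2s+1)$ we have
\[
\gamma t\gamma^{-1}t^{-1}\equiv\exp(2p^m\lambda\mu Y_2)\pmod{G(2m+2)}.
\]
By (\ref{Eq exp}) and (\ref{Eq depth}), it follows that
\begin{equation}\label{Eq commutator}
\gamma z\gamma^{-1}-z\equiv2\sum_j\sigma_{j+m}(\lambda)\,y_{2,j}^{p^m}\,\partial_{j+m}(z)\pmod{\Fil^{2p^m}\Lbar}
\end{equation}
for $z=t$. By linearity and continuity, (\ref{Eq commutator}) holds for all $z\in A_s$.

Take $z\in J\cap A_s$ and $x\in N'$. The left-hand side of (\ref{Eq commutator}) kills $x$. As $\lambda$ is arbitrary and the reductions of the $\sigma_j$ are linearly independent over $\FF$, we get
\[
y_{2,j}^{p^m}\,\partial_{j+m}(z)x\in\Fil^{2p^m}N\qquad\text{for all $j$ and all $m>s$}.
\]
Suppose that $x'\eqdef\partial_l(z)x$ is nonzero, and let $e\geq e_2$ be its degree. Given $j$, choose $m>s$ with $j+m\equiv l\bmod f$ and $p^m>e$. Then $y_{2,j}^{p^m}x'$ has degree at least $2p^m>p^m+e$. So the leading term of $x'$ is killed by a power of every $y_{2,j}$, contrary to the choice of $e_2$. This proves the Claim.

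The summands in (\ref{Eq eigenspaces}) are the joint eigenspaces of the $\partial_l$. By the Claim, $J\cap A_s$ is the sum of its intersections with them, so $J\cap A_s=A_s(J\cap A_{s+1})$. By induction, $J=A(J\cap A_s)\subseteq\fa^{p^s}$ for all $s$. Hence $J=0$.
\end{proof}

\begin{theorem}\label{Lower Thm}
Let $K_n=1+p^nM_2(\OK)$. There are constants $\kappa_1,\kappa_2>0$ such that the coinvariants of $N$ satisfy
\[
\kappa_1p^{nf}\leq\dim_\FF N_{G\cap K_n}\leq\kappa_2p^{nf}\qquad\text{for all }n\geq1.
\]
\end{theorem}

\begin{proof}
We have $\Gamma_1^{p^n}\subseteq G\cap K_n\subseteq G(2n-1)$. By the first inclusion, we can take for $\kappa_2$ the number of generators of $N$ over $A$. By the second inclusion, (\ref{Eq depth}) and Corollary \ref{Upper Cor}(ii), for large $n$ there are surjections
\[
N_{G\cap K_n}\twoheadrightarrow N/\Fil^{p^{n-1}}N\twoheadrightarrow N/\fa^{p^{n-1}-e_1}N.
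\]
The module $N$ is finite and faithful over the local ring $A$ of dimension $f$, so its Hilbert--Samuel polynomial has degree $f$. This gives the lower bound for large $n$. For the remaining $n$ it suffices to note that $N_{G\cap K_n}\neq0$, by Nakayama's lemma.
\end{proof}

\section{Global applications}\label{Sec Global}

In this section, we verify (H) for completed homology and deduce Theorem \ref{Intro Thm}. We return to the notation of the introduction, with $K\eqdef F_v$. All levels have the form $V=V^vV_v$, and we identify geometric \'etale cohomology with the cohomology of $X_V(\mathbb C)$.

Choose a finite set $\Sigma$ of places, containing those above $p$ and $\infty$, outside of which $D$ and $\rbar$ are unramified and $V^v$ is maximal. For $w\notin\Sigma$, let $q_w$ be the order of the residue field and $\Fr_w$ a geometric Frobenius. Let $\TT\eqdef\cO[T_w,S_w:w\notin\Sigma]$ be the abstract Hecke algebra, with the operators normalized so that (A) below holds. Let $\fn\subseteq\TT$ be the maximal ideal generated by $p$ and the elements
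\[
\alpha_w\eqdef T_w-[\tr\rbar(\Fr_w)],\qquad\beta_w\eqdef q_wS_w-[\det\rbar(\Fr_w)],
\]
where $[\,\cdot\,]$ is the Teichm\"uller lift. We view representations of $G$ as representations of $I_1/Z_1$. In particular $L_{\um}$ is the restriction of the algebraic representation $\bigotimes_j(\Sym^{2m_j}\otimes\det^{-m_j})$ of $\PGL_2(K)$. For $V_v\subseteq I_1$ we denote the associated local systems on $X_V$ by the same letters. If $D=M_2(\mathbb Q)$ we remove the cusps from $X_V$. This does not change $H^1(X_V,\FF)_\fn$, since the boundary cohomology is Eisenstein.

We use the following classical facts.
\begin{enumerate}[label=(\Alph*),itemsep=4pt]
\item On $H^1(X_V,\FF)$ we have $\Fr_w^2-T_w\Fr_w+q_wS_w=0$ (the Eichler--Shimura relation, \cite{Car86a}). A finite $\FF[G_F]$-module on which each $g\in G_F$ is killed by the characteristic polynomial of $\rbar(g)$ is a direct sum of copies of $\rbar$ (\cite{BLR}). The eigensystems in $H^0$ and $H^2$ correspond to reducible Galois representations, so $H^0(X_V,\FF)_\fn=H^2(X_V,\FF)_\fn=0$.

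\item For $V_v\subseteq I_1$, the space $H^1(X_V,L^0_{\um})_\fn\otimes_\cO\overline E$ has a basis of $\TT$-eigenvectors. Their eigensystems come from cuspidal Hilbert eigenforms of weight $2m_j+2$ at the embedding $\sigma_j$ and weight $2$ at the embeddings not inducing $v$. The associated Galois representations lift $\rbar$ and are unramified outside $\Sigma$, with $\Fr_w$ of trace $T_w$ and determinant $q_wS_w$ (\cite{Car86b}). They are Hodge--Tate at $v$, and their two weights at $\sigma_j$ differ by $2m_j+1$ (see \cite{Ski}).

\item The universal ring $(R,\fm)$ of deformations of $\rbar$ unramified outside $\Sigma$ is a quotient of some $\cO[\![t_1,\dots,t_s]\!]$ (\cite{Maz}). It is topologically generated by the traces of the $\Fr_w$. For $V_v\subseteq I_1$ it acts on $H^1(X_V,\cO)_\fn$, the trace and determinant of $\Fr_w$ acting as $T_w$ and $q_wS_w$ (by (B) and \cite{Car94}).

\item For each $j$ there is a series $\Delta_j\in E[\![t_1,\dots,t_s]\!]$, convergent on the open unit polydisc, with the following property. If $\chi:R\to\overline E$ defines a representation which is Hodge--Tate at $v$ with weights $h_1,h_2$ at $\sigma_j$, then $\Delta_j(\chi(t_1),\dots,\chi(t_s))=(h_1-h_2)^2$.
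\end{enumerate}
Fact (D) is Sen's theorem that the coefficients of the Sen polynomial are analytic functions on the reduced generic fibre of $R$ (\cite{Sen}, \cite{BC}). One takes the discriminant of the $\sigma_j$-component of this polynomial, and extends it from this closed subspace to the polydisc by Kiehl's Theorem B (\cite{Kie}).

The following lemma is well known (compare \cite[\S4]{BDJ}).

\begin{lemma}\label{Global Lem eigenspace}
Evaluation gives an isomorphism $\rbar\otimes_\FF\Hom_{G_F}(\rbar,H^1(X_V,\FF))\cong H^1(X_V,\FF)[\fn]$, and $Z_1$ acts trivially on this space.
\end{lemma}

\begin{proof}
The center acts on $X_V$ through a finite id\`ele class group, which is generated by the $S_w$. So it acts on $H^1(X_V,\FF)[\fn]$ by an $\FF^\times$-valued character, necessarily trivial on $Z_1$. By (A) and the Chebotarev density theorem, $H^1(X_V,\FF)[\fn]$ is a sum of copies of $\rbar$.

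It remains to see that $\fn$ kills each equivariant map $\phi:\rbar\to H^1(X_V,\FF)$. By (A) and the Cayley--Hamilton theorem, $(\alpha_w\phi)\circ\rbar(\Fr_w)=\beta_w\phi$. If $\alpha_w\phi\neq0$, then it is injective, and Schur's lemma shows that $\rbar(\Fr_w)$ is scalar. So $\beta_w\phi=0$ whenever $\rbar(\Fr_w)$ is not scalar. By class field theory, $\Fr_w\mapsto q_wS_w\det\rbar(\Fr_w)^{-1}$ extends to a continuous action of $G_F$ on the space of such $\phi$. By Chebotarev, all $g$ with $\rbar(g)$ not scalar fix $\phi$, and these $g$ generate $G_F$. Hence $\beta_w\phi=0$, and then $\alpha_w\phi=0$, for all $w\notin\Sigma$.
\end{proof}

Let $X_n\eqdef X_{V^vG(n)Z_1}$ for $n\geq1$, and consider the \textbf{completed homology}
\[
M\eqdef\varprojlim_n\Hom_\cO\big(H^1(X_n,\cO)_\fn,\cO\big).
\]
It is a profinite $\Lambda$-module, and by (C) it has a commuting action of $R$.

\begin{proposition}\label{Global Prop}
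\begin{enumerate}[label=(\roman*)]
\item The $\Lambda$-module $M$ is finite free, and there are $\TT$-equivariant isomorphisms $\Hom_\Lambda(M,L^0_{\um})\cong H^1(X_1,L^0_{\um})_\fn$.
\item The continuous $\FF$-dual of $M/\fm M$ is isomorphic to $\pi\oplus\pi$ as a representation of $G$.
\item The pair $(R,M)$ satisfies \textup{(H)}.
\end{enumerate}
\end{proposition}

\begin{proof}
We first check that the tower is unramified. Let $V_v$ be open and normal in $I_1$, and suppose that $g\in I_1$ fixes the point of $X_V(\mathbb C)$ represented by $(z,x)\in(\mathbb C\setminus\mathbb R)\times(D\otimes_F\mathbb A_F^\infty)^\times$. Then some $\delta\in D^\times$ fixes $z$ and satisfies $x^{-1}\delta x\in gV$. The image of $D^\times\cap xV^vI_1x^{-1}$ in $\PGL_2(\mathbb R)$ is discrete, so $\delta$ has finite order modulo $F^\times$. As $I_1/Z_1\cong G$ is torsion-free, $\delta\in F^\times$. Thus $g\in Z_1V_v$, and $g$ acts trivially on $X_V$. It follows that $X_n\to X_1$ is an unramified Galois covering with group $G/G(n)$. It also follows that, for $Z'\subseteq Z_1$ open, $X_{V^vG(n)Z'}\to X_n$ is an unramified Galois covering whose group is a quotient of $Z_1$.

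(i) Let $L$ be a discrete $\Lambda$-module of finite cardinality. Since $G$ is pro-$p$, it is a successive extension of copies of $\FF$. By (A), $H^0(X_n,L)_\fn=H^2(X_n,L)_\fn=0$ for all $n$. Hence the functor $L\mapsto H^1(X_1,L)_\fn$ is exact, and the Hochschild--Serre sequence gives
\[
H^1(X_1,L)_\fn\cong\varinjlim_nH^1(X_n,L)_\fn^G\cong\Hom_\Lambda^{\mathrm{cont}}(M,L).
\]
So $M$ is a projective profinite $\Lambda$-module. Taking $L=\FF$ shows that it is finitely generated, and it is free because $\Lambda$ is local. For the last assertion, take $L=L^0_{\um}/p^i$ and pass to the limit.

(ii) At each level $R$ and $\TT$ have the same image, so the dual of $M/\fm M$ is $\varinjlim_nH^1(X_n,\FF)[\fn]$. By Hochschild--Serre again,
\[
H^1(X_n,\FF)[\fn]\cong H^1(X_{V^vG(n)Z'},\FF)[\fn]^{Z_1}.
\]
The groups $G(n)Z'$ are cofinal among the $V_v$. So Lemma \ref{Global Lem eigenspace} identifies the limit with $\rbar\otimes_\FF\pi$.

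(iii) Write
\[
p(\Delta_j-1)=\sum_{k\geq0}p^{-k}c_{j,k},\qquad c_{j,k}\in\cO[\![t_1,\dots,t_s]\!].
\]
Here $c_{j,0}$ collects the terms with integral coefficient, and for $k\geq1$ the polynomial $p^{-k}c_{j,k}$ collects those whose coefficient has valuation $-k$. Convergence on the open polydisc implies that, for each $\varepsilon>0$, the coefficient of $t^\alpha$ has valuation $\geq-\varepsilon|\alpha|-O_\varepsilon(1)$. So the image of $(c_{j,k})_k$ in $R$ is rapid.

By (i), (B) and (C), the space $\Hom_\Lambda(M,L_{\um})\otimes_E\overline E$ has a basis of $R$-eigenvectors. Let $\chi:R\to\overline E$ be one of the eigencharacters. The representation defined by $\chi$ has the same Frobenius traces as one of those in (B), so it is isomorphic to it. Then (D) gives $\sum_kp^{-k}\chi(c_{j,k})=p((2m_j+1)^2-1)$. Thus the identity in (H) holds for the eigenvectors, and by linearity for all $\phi$.
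\end{proof}

\begin{theorem}\label{Global Thm}
Suppose that $p\geq5$, that $F_v/\Qp$ is unramified, and that the representation $\pi$ of (\ref{Eq pi}) is nonzero. Then $\dim_{\GL_2(F_v)}(\pi)=[F_v:\Qp]$.
\end{theorem}

\begin{proof}
By Proposition \ref{Global Prop}, $M$ is nonzero and $(R,M)$ satisfies the assumptions of \S\ref{Sec Upper}. We have $K_n\subseteq(G\cap K_n)Z_1$, and $Z_1$ acts trivially on $\pi$ by Lemma \ref{Global Lem eigenspace}. So Proposition \ref{Global Prop}(ii) gives
\[
2\dim_\FF\pi^{K_n}=\dim_\FF(M/\fm M)_{G\cap K_n}.
\]
By Theorem \ref{Lower Thm}, this lies between $\kappa_1p^{nf}$ and $\kappa_2p^{nf}$ for all $n\geq1$.
\end{proof}

\end{document}
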